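\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\D{{\mathbb D}}
\newcommand\C{{\mathbb C}}
\newcommand\Chat{{\hat{\C}}}
\newcommand\R{{\mathbb R}}
\newcommand\K{{\mathcal K}}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Julia shapes without creases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The measure of maximal entropy of a rational map is the curvature of a convex surface in $\R^3$. We prove that this surface is $C^{1,\alpha}$ unless the Julia set lies in a circle, in which case it is degenerate. In particular, a filled Julia set other than a disk or a segment joins its harmonic cap without a single crease. The bending lamination has no atoms, and the Gauss map sends the Julia set onto the sphere, taking harmonic measure to area. For an explicit open set of maps, almost all of the surface nevertheless consists of flat faces.
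\end{abstract}

\maketitle

\section{Introduction}

The {\bf convex shape} of a probability measure $\mu$ on $\Chat$ is the convex surface in $\R^3$ whose intrinsic metric is a conformal metric on $\Chat$ with curvature $4\pi\mu$. If $\mu$ has continuous potentials, the shape exists and is unique up to similarity, by theorems of Alexandrov, Pogorelov and Reshetnyak (see \S\ref{realization}). It is {\bf degenerate} if it consists of the two sides of a planar convex region.

For a rational map $f$ of degree $d\geq 2$, let $S_f$ be the convex shape of the measure of maximal entropy $\mu_f$. The metric was introduced by DeMarco \cite[Section 12]{D}, and McMullen and Thurston asked what its realization looks like. DeMarco and Lindsey \cite{DL} studied the case of a polynomial with connected filled Julia set $P$. Then $\mu_f$ is harmonic measure, and $S_f$ is sewn from two flat pieces, $P$ and its {\bf harmonic cap} $\Chat\setminus P$. They gave a development of the cap in the plane and asked how the two pieces bend \cite[Problem 1.4]{DL}.

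All of the curvature of $S_f$ lies on the Julia set $J(f)$, and paper models suggest a surface with many sharp folds. Our main result is that there are none.

\begin{theorem} \label{t:main}
Let $f$ be any rational map of degree at least $2$. If $J(f)$ is contained in a circle, then $S_f$ is degenerate. Otherwise, $S_f$ is a surface of class $C^{1,\alpha}$ for some $\alpha>0$.
\end{theorem}

\noindent
No hyperbolicity or connectivity is assumed. The regularity cannot be improved much: for a polynomial with connected Julia set, $\alpha$ is at most $1/2$ (see \S\ref{gauss}).

\bigskip
\noindent
{\bf The bending lamination.}
Identify $\Chat$ with a nondegenerate convex shape $S$, and let $J$ be the support of the curvature. An {\bf edge} is a one-dimensional face of the body bounded by $S$. A point of $S\setminus J$ either has a neighborhood in $S$ that lies in a plane, or is an interior point of a unique edge. The points of the second kind form the {\bf bending lamination} $\Lambda$. Its {\bf leaves} are the components of the edges with $J$ removed. Its transverse measure records the turning of the normal, so the mass of one leaf is its exterior dihedral angle.

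\begin{theorem} \label{t:lamination}
Let $f$ be a polynomial whose Julia set $J$ is connected and is not a circle or a segment.
\begin{enumerate}
\item The measured bending lamination has no atoms and no isolated leaves. Every neighborhood of a point of $J$ meets uncountably many leaves of the harmonic cap.
\item The Gauss map $N:\Chat\to S^2$ is H\"older continuous. It maps $J$ onto $S^2$ and takes harmonic measure to normalized area.
\item Two points have the same image under $N$ if and only if the segment joining them lies in $S_f$. The fibers of $N$ are the convex hulls in $\R^3$ of the fibers of $N|_J$.
\end{enumerate}
\end{theorem}

If $J$ is locally connected, the Riemann map $\Phi:\Chat\setminus\overline\D\to\Chat\setminus P$ extends to the unit circle, and $t\mapsto N(\Phi(e^{2\pi i t}))$ is a measure-preserving Peano curve. Thus the round sphere is obtained from the Julia set by pinching along the straight segments of $S_f$. This is a Euclidean counterpart of the sphere-filling curves of Cannon and Thurston \cite{CT}.

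Under an expansion hypothesis we can say more. The surface is then a convex analogue of the devil's staircase.

\begin{theorem} \label{t:faces}
Let $f$ be a rational map of degree $d\geq2$ whose Julia set $J$ is a Jordan curve other than a circle. Suppose that $|(f^n)'|\geq c_0\lambda^n$ on $J$ for all $n$, in the spherical metric, with $c_0>0$ and $\lambda>\sqrt d$. Then $\Lambda\cup J$ has zero area. That is, countably many flat faces cover almost all of the $C^{1,\alpha}$ surface $S_f$.
\end{theorem}

\noindent
This applies to $z^2+c$ whenever $0<|c|<(\sqrt2-1)/2$; see Example \ref{quadratic}. These theorems describe the structure of the lamination, but they do not locate its individual leaves. That part of the question of DeMarco and Lindsey remains open, as does the following.

\begin{problem}
Does the bending lamination have zero area for every hyperbolic polynomial with connected Julia set, for instance for $z^2-1$?
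\end{problem}

\bigskip
\noindent
{\bf Diffuse curvature.}
Write $E^r$ for the $r$-neighborhood of a set $E$. We call a probability measure $\mu$ on $\Chat$ {\bf uniformly diffuse} if for every $\delta>0$ there is $\eps\in(0,1)$ so that
\begin{equation} \label{diffuse}
 \mu\big(B(x,r)\cap \Gamma^{\eps r}\big)\leq \delta\,\mu\big(B(x,2r)\big)
\end{equation}
for all $x\in \Chat$, all $r\leq\eps$ and all great circles $\Gamma$. Distances here are spherical. This is a variant of the absolute decay of Kleinbock, Lindenstrauss and Weiss \cite{KLW}. The geometric content of Theorem \ref{t:main} is the following criterion.

\begin{theorem} \label{t:diffuse}
The convex shape of a uniformly diffuse measure is nondegenerate and of class $C^{1,\alpha}$ for some $\alpha>0$.
\end{theorem}

\noindent
The idea is to follow a nearly sharp ridge along the surface. Curvature on the ridge and curvature beside it contribute with opposite signs to the second derivative of its sharpness. By (\ref{diffuse}) the curvature beside it dominates, and the ridge can have no sharpest point.

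\bigskip
\noindent
{\bf Earlier work and other comments.}
Alexandrov proved that a closed convex surface of bounded curvature is $C^1$ \cite{A1}; see \cite{FL} for a version in optimal transport and \cite{JMM} for measures that resemble area above a fixed scale. Caffarelli obtained $C^{1,\alpha}$ estimates for Monge--Amp\`ere measures that are doubling on convex sets \cite{Ca}, and Jhaveri and Savin treated transport between such measures on convex domains \cite{JS}. These results do not cover a singular measure carried by a nowhere dense fractal. Moreover, $\mu_f$ is doubling on $J(f)$ only when $f$ is semi-hyperbolic \cite{RL}. For surfaces sewn from flat pieces along finitely many smooth seams, Demaine and Price determined where creases can occur away from the seams \cite{DP}.

Two tools in Section \ref{s:ridges} are classical in the theory of the Monge--Amp\`ere equation: the partial Legendre transform, and Pogorelov's way of localizing a maximum by the depth below a level set. The dynamical input is a theorem of Bergweiler--Eremenko and Eremenko--van Strien, recalled in \S\ref{rescaling}.

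\bigskip
\section{Diffuse measures and Julia sets}
\label{s:julia}

In this section, we show that $\mu_f$ is uniformly diffuse unless its support lies in a circle. We end with two examples.

\subsection{First properties} \label{first}
Let $\mu$ be uniformly diffuse. Taking $\delta=1/2$ gives $\mu(B(x,\eps r))\leq\frac12\mu(B(x,2r))$ for small $r$. By iteration,
\begin{equation} \label{frostman}
 \mu(B(x,r))\leq Cr^\beta
\end{equation}
for some $\beta\in(0,1]$. Hence $\mu$ has continuous potentials. Covering a circle by small disks with bounded overlap, we also see from (\ref{diffuse}) that every circle has measure zero.

\subsection{Rescaling the measure of maximal entropy} \label{rescaling}
Let $\mu=\mu_f$ and $J=J(f)$. The measure $\mu$ has support $J$, has continuous local potentials, and satisfies $f^*\mu=d\mu$ \cite{FLM, Ly, D}. In particular it has no atoms. For a holomorphic map $g$, the measure $g^*\mu$ is defined by pulling back potentials. It is continuous under locally uniform convergence of $g$, and it vanishes if $g$ is constant. Otherwise its support is $g^{-1}(J)$.

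We use the following result \cite[Theorem 2]{BE}, \cite{EvS}: {\em if a nonempty relatively open subset of $J$ is contained in a smooth curve, then $J$ is contained in a circle.}

Let $\iota_{x,r}:\D\to B(x,2r)$ be the map $z\mapsto z\tan r$ followed by a rotation of the sphere taking $0$ to $x$. The preimage of $B(x,r)$ lies in $\{|z|\leq 1/2\}$.

\begin{lemma} \label{l:rescale}
Suppose that $r_n\to0$ and $m_n=\mu(B(x_n,2r_n))>0$. Then a subsequence of the measures $\iota_{x_n,r_n}^*\mu/m_n$ converges weakly in $\D$ to $c\,g^*\mu$, where $c>0$ and $g:\D\to\Chat$ is holomorphic.
\end{lemma}

\begin{proof}
We have $m_n\to0$. Choose $k_n$ with $1/(2d)<d^{k_n}m_n\leq 1/2$, and put $g_n=f^{k_n}\circ\iota_{x_n,r_n}$. Then $g_n^*\mu=d^{k_n}\iota_{x_n,r_n}^*\mu$, and
$$\mu(g_n(\D))\leq g_n^*\mu(\D)\leq 1/2.$$
There is $\eps_0>0$ such that all disks of radius $\eps_0$ have measure less than $1/4$. So $g_n$ omits three points at mutual distances at least $\eps_0$. By Montel's theorem the sequence $g_n$ is normal. Pass to a subsequence along which $g_n$ and $d^{k_n}m_n$ converge.
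\end{proof}

\begin{proposition} \label{p:julia}
If $J(f)$ is not contained in a circle, then $\mu_f$ is uniformly diffuse.
\end{proposition}

\begin{proof}
We first check that $\mu(\sigma)=0$ for every compact regular analytic arc $\sigma$; compare \cite{BK}. By the Besicovitch density theorem, $\mu$-almost every $x\in\sigma$ satisfies $\mu(B(x,r)\setminus\sigma)=o(\mu(B(x,r)))$. Almost every $x$ also admits radii $r_n\to0$ with $\mu(B(x,2r_n))\leq 8\mu(B(x,r_n))$, since the points where $\mu(B(x,r))=O(r^3)$ form a $\mu$-null set.

If $\mu(\sigma)>0$, apply Lemma \ref{l:rescale} at a point with both properties. The limit $c\,g^*\mu$ is nonzero and is supported on a line. So $g$ is nonconstant, and $g^{-1}(J)$ is a nonempty subset of a line. This set has no isolated points, so it contains a point where $g$ is locally injective. Then a relatively open subset of $J$ lies in an analytic arc, and $J$ lies in a circle, contrary to assumption.

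Now suppose that (\ref{diffuse}) fails for some $\delta$, with $\eps=1/n$, at $x_n,r_n,\Gamma_n$. After rescaling, a subsequence of the circles $\Gamma_n$ converges to a line, and the limit $c\,g^*\mu$ gives mass at least $\delta$ to a compact segment of this line. Then $g$ is nonconstant and $\mu$ charges an analytic arc, which is impossible.
\end{proof}

\subsection{Examples}

\begin{example}
Suppose that $\mu$ is doubling on its support $J$. Suppose also that for some $a>0$, no set $J\cap B(x,r)$ with $x\in J$ and $r\leq1$ lies within $ar$ of a great circle. Then $\mu$ is uniformly diffuse. If it were not, a rescaled limit would be a measure on $\C$ with the same two properties that charges a line. But those properties put a definite proportion of the mass of every disk centered on the support off the line, contradicting the density theorem. Harmonic measure on a quasicircle is doubling \cite{JK}, so Theorem \ref{t:diffuse} also applies to the von Koch snowflake and its harmonic cap.
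\end{example}

\begin{example} \label{quadratic}
Let $f(z)=z^2+c$ with $0<|c|<1/4$. Its Julia set is a Jordan curve other than a circle. The open disk about $0$ of radius $r=\frac12+\sqrt{\frac14-|c|}$ is mapped into itself, so $|f'|\geq 2r$ on $J(f)$. We have $2r>\sqrt2$ exactly when $|c|<(\sqrt2-1)/2$, and then Theorem \ref{t:faces} applies.
\end{example}

\bigskip
\section{Ridges of convex functions}
\label{s:ridges}

In this section, we prove the local estimate behind Theorem \ref{t:diffuse}. The main step is Lemma \ref{l:key}.

\subsection{The local statement}
The {\bf Monge--Amp\`ere measure} $m$ of a convex function $u$ on $\R^2$ assigns to a Borel set $E$ the area of its set of subgradients $\del u(E)$.

\begin{theorem} \label{t:local}
Let $u:\R^2\to\R$ be convex and Lipschitz, with $u(z)\to\infty$ as $|z|\to\infty$, and let $\Omega=\{u<h_0\}$. Suppose there are $A\geq2$ and $\beta\in(0,1]$ with the following properties.
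\begin{itemize}
\item[(H1)] $m(B(z,r))\leq Ar^\beta$ for $z\in\Omega$ and $r\leq1$.
\item[(H2)] For every $\delta>0$ there is $\eps\in(0,1)$ such that
$$m(\sigma^{\eps r})\leq\delta\, m(B(z,Ar))$$
whenever $\sigma$ is a segment of length $2r\leq2\eps$, with midpoint $z\in\Omega$, on which $u$ is within $\eps r$ of an affine function.
\end{itemize}
Then $u\in C^{1,\alpha}_{loc}(\Omega)$ for some $\alpha>0$.
\end{theorem}

After multiplying $u$ by a constant and adding $(|z|-R_0)_+^2$ for a large $R_0$, we may assume that $u$ is superlinear and is $1$-Lipschitz on $\Omega^2\subset B(0,R_0)$. Put $b=\beta/4$. We first observe that $u$ is nearly cylindrical at small scales.

\begin{lemma} \label{l:cylinder}
For $z_1\in\Omega$ and $R\leq1$, there are a unit vector $v$ and a number $a$ so that $|\xi\cdot v-a|\leq C_AR^b$ for all $\xi\in\del u(B(z_1,R))$. The constant $C_A$ depends only on $A$.
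\end{lemma}

\begin{proof}
Let $H$ be the closed convex hull of $\del u(B(z_1,R))$. Every $\xi\in H$ satisfies
$$u(z)\geq u(z_1)+\xi\cdot(z-z_1)-2R \quad\mbox{for all } z.$$
Suppose that $B(\xi_0,s)\subset H$ and $|\xi-\xi_0|<s-2\sqrt R$. Then $u(z)-u(z_1)-\xi\cdot(z-z_1)$ is positive on the circle $|z-z_1|=\sqrt R$, so $\xi\in\del u(B(z_1,\sqrt R))$. By (H1), $\pi(s-2\sqrt R)_+^2\leq AR^{\beta/2}$. This bounds the inradius of $H$, and the width of a planar convex set is at most three times its inradius.
\end{proof}

\subsection{Vertical slices}
Write $z=(x,y)$, and set
$$w(x,p)=\min_y\,\big(u(x,y)-py\big).$$
This function is convex in $x$ and concave in $p$. For fixed $x$, the minimum is attained at the single point $Y(x,p)=-w_p(x,p)$, for all but countably many $p$.

Let $Z=(Z_1,Z_2)$ be the gradient of the Legendre transform $u^*(q,p)$ of $u$. It is defined almost everywhere, it satisfies $(q,p)\in\del u(Z(q,p))$, and it pushes area forward to $m$. Since $u^*(\cdot,p)$ is the Legendre transform of $w(\cdot,p)$, the map $Z_1(\cdot,p)$ pushes length forward to the measure $w_{xx}(\cdot,p)$. Thus
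\begin{equation} \label{slicing}
 \int\!\!\int g(x,p)\,w_{xx}(dx,p)\,dp=\int\!\!\int g(Z_1(q,p),p)\,dq\,dp
\end{equation}
for Borel functions $g\geq0$.

For $t\geq0$, define the interval of approximate slopes at $z$ by
$$D(z,t)=\{p:\ u(x,y+y')\geq u(z)+py'-t \mbox{ for all } y'\}.$$
Equivalently, $p\in D(z,t)$ if $u(z)-py-w(x,p)\leq t$. The interval increases with $t$, and it lies in $[-1-t,1+t]$ for $z\in\Omega$. We denote its length by $|D(z,t)|$.

\subsection{No ridge is sharpest}

\begin{lemma} \label{l:key}
There are $\eta,\gamma,\tau_*\in(0,1)$ with the following property. Let $h\leq h_0$, $0<\tau\leq\tau_*$ and $L\geq\tau^\gamma$. If
\begin{equation} \label{upper}
 |D(z,\tau(h-u(z)))|\leq 2L(1+\eta)\quad\mbox{whenever } u(z)<h,
\end{equation}
then $|D(z,\eta\tau(h-u(z)))|<2L$ whenever $u(z)\leq h-\tau$.
\end{lemma}

\begin{proof}
Let $\gamma=b/8$. The letter $C$ denotes absolute constants. The number $\eta$ is smaller than an absolute constant and is fixed in Step 5. The symbols $O$ and $o$ refer to $\tau\to0$; they may depend on $u$, $\Omega$ and $\eta$, but not on $h$, $L$ or the points involved.

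Suppose that the conclusion fails at $z_0=(x_0,y_0)$. With $t_0=\tau(h-u(z_0))\geq\tau^2$, we have
$$[p_0-L,p_0+L]\subset D(z_0,\eta t_0)$$
for some $p_0$. In particular $|p_0|+L\leq2$.

\medskip\noindent
{\em Step 1: a measure of sharpness.}
Let $I=[p_0-L/2,p_0+L/2]$. Let $\theta$ be the tent-shaped probability density on $I$, so that $\theta\leq2/L$ and $|\theta'|\leq4/L^2$. Define
$$\bar y(x)=\int\theta(s)Y(x,s)\,ds,\qquad \bar u(x)=\int\theta(s)\,u(x,Y(x,s))\,ds,$$
$$\Delta(x,p)=\bar u(x)-p\,\bar y(x)-w(x,p),\qquad t(x)=\tau(h-\bar u(x)).$$
Since $u(x,Y(x,s))-pY(x,s)=w(x,s)+(p-s)w_p(x,s)$, integration by parts gives
\begin{equation} \label{kernel}
 \bar u(x)-p\,\bar y(x)=\int_I\big(2\theta(s)-(p-s)\theta'(s)\big)\,w(x,s)\,ds .
\end{equation}
So these functions are continuous, and $\Delta$ is convex in $p$. By Jensen's inequality, $\bar u(x)\geq u(x,\bar y(x))$. Hence $\Delta\geq0$, and
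\begin{equation} \label{inclusion}
 \Delta(x,p)\leq t\quad\mbox{implies}\quad p\in D\big((x,\bar y(x)),t\big).
\end{equation}
Let $\phi$ be the sum of the indicator functions of $[p_0-L,p_0+L]$ and $[p_0-2L,p_0+2L]$, and set
$$F(x)=\int\phi(p)\,\big(t(x)-\Delta(x,p)\big)_+\,dp\;-\;(4-24\eta)\,L\,t(x).$$

We estimate $F(x_0)$. The convex function $Q(p)=u(z_0)-py_0-w(x_0,p)$ takes values in $[0,\eta t_0]$ for $|p-p_0|\leq L$. So $|Y(x_0,s)-y_0|=|Q'(s)|\leq2\eta t_0/L$ on $I$. It follows that $t(x_0)=(1+o(1))t_0$, and that
$$\Delta(x_0,p)=\int\theta(s)\big(Q(p)-Q(s)-(p-s)Q'(s)\big)\,ds\leq4\eta t_0\leq5\eta\, t(x_0)$$
for $|p-p_0|\leq L$. Therefore $F(x_0)\geq4\eta L\,t(x_0)\geq2\eta L\tau^2$.

\medskip\noindent
{\em Step 2: the sharpest slice.}
Let $x_1$ maximize $F(x)+\tau^3x^2$ on the compact set $\{t\geq0\}\subset[-R_0,R_0]$. Put $t_1=t(x_1)$, $T=t_1/L$ and $z_1=(x_1,\bar y(x_1))$. For small $\tau$ we have $\eta L\tau^2\leq F(x_1)\leq6Lt_1$, so
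$$\eta\tau^2/6\leq t_1=O(\tau).$$
Since $t_1\leq\tau(h-u(z_1))$, hypothesis (\ref{upper}) gives $|D(z_1,t_1)|\leq2L(1+\eta)$. By (\ref{inclusion}), the second summand of $\phi$ contributes at most $2L(1+\eta)t_1$ to $F(x_1)$. As $F(x_1)>0$, we conclude that
$$\int_{|p-p_0|\leq L}\min\{\Delta(x_1,p),t_1\}\,dp<26\eta Lt_1.$$
So each of the two intervals $0.9L\leq\pm(p-p_0)\leq L$ contains a point where $\Delta(x_1,p)\leq260\eta t_1$. By convexity, this bound holds for all $|p-p_0|\leq0.9L$.

Let $\psi(y)=u(z_1+(0,y))-u(z_1)-p_0y$. By (\ref{inclusion}),
$$\psi(y)\geq0.9L|y|-260\eta t_1 .$$
The interval $D(z_1,t_1)$ contains $p_0-0.9L$, so it is too short to contain $p_0+1.2L$. Thus $\psi(y')<1.2Ly'-t_1$ for some $y'$, and the lower bound on $\psi$ forces $y'>T$. By convexity, and by the same argument on the other side,
\begin{equation} \label{ridge}
 0.9L|y|-C\eta LT\leq\psi(y)\leq1.2L|y|\quad\mbox{for } |y|\leq T.
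\end{equation}

\medskip\noindent
{\em Step 3: the neighboring slices.}
Let $R=t_1^{1-b/2}$. The bounds on $t_1$ and $L$ give
\begin{equation} \label{scales}
 R^{1+b}=o(t_1),\quad R^b=o(L),\quad \tau R=o(t_1),\quad \frac{T}{LR}=O(\tau^{b/4}).
\end{equation}
Since $h-u(z_1)\geq t_1/\tau$, the disk $B(z_1,R)$ lies in $\Omega$. Let $v=(v_1,v_2)$ be given by Lemma \ref{l:cylinder} for this disk. By (\ref{ridge}), the second coordinates of subgradients at $z_1\pm(0,T)$ differ by at least $L$. Their first coordinates differ by at most $2$. So $|v_2|L\leq2|v_1|+o(L)$, and therefore $|v_1|\geq L/5$.

Let $y=y_*(x)$ be the line through $z_1$ in the direction $v$. Let $X$ be the interval $|x-x_1|\leq LR/10$. For $x\in X$ and $|y|\leq T$, the point $(x,y_*(x)+y)$ lies in $B(z_1,R)$. Put
$$\psi_x(y)=u(x,y_*(x)+y)-u(x,y_*(x))-p_0y.$$
Lemma \ref{l:cylinder} gives $\psi_x-\psi=O(R^{1+b})=o(LT)$, so
\begin{equation} \label{ridges}
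 0.9L|y|-C\eta LT\leq\psi_x(y)\leq1.2L|y|+C\eta LT\quad\mbox{for } x\in X,\ |y|\leq T.
\end{equation}

For $s\in I$, the convex function $\psi_x(y)-(s-p_0)y$ vanishes at $0$ and is positive at $\pm C_1\eta T$, for an absolute constant $C_1$. Its minima lie between these two points, and $\psi_x\leq C\eta LT$ at each minimum. Averaging over $s$, we get
\begin{equation} \label{averages}
 |\bar y-y_*|\leq C\eta T,\qquad \bar u-p_0(\bar y-y_*)-u(x,y_*)\leq C\eta LT
\end{equation}
on $X$. Also $|\bar u(x)-u(z_1)|\leq R$ on $X$, so $t(x)\geq t_1-2\tau R\geq t_1/2$ there.

Define two strips,
\begin{align*}
 \Sigma_0&=\{(x,y):x\in X,\ |y-y_*(x)|\leq C_1\eta T\},\\
 \Sigma_1&=\{(x,y):x\in X,\ |y-y_*(x)|\leq T/10\}.
\end{align*}
Suppose that $x\in X$ and $(q,p)\in\del u(x,y_*(x)+y)$. We claim:
\begin{itemize}
\item[(a)] if $p\in I$, then $(x,y_*(x)+y)\in\Sigma_0$;
\item[(b)] if $(x,y_*(x)+y)\in\Sigma_1$, then $|p-p_0|<2L$ and $\Delta(x,p)<t(x)$.
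\end{itemize}
We have just proved (a). For (b), note that $p-p_0$ is a slope of $\psi_x$ at $y$. Comparing with the secants from $y$ to $\pm T$ and using (\ref{ridges}) gives $|p-p_0|<2L$. Then, by (\ref{ridges}) and (\ref{averages}),
\begin{align*}
 \Delta(x,p)&=\big[\bar u-p_0(\bar y-y_*)-u(x,y_*)\big]-\psi_x(y)+(p-p_0)\big(y-(\bar y-y_*)\big)\\
 &\leq(1/5+C\eta)LT<t_1/2 .
\end{align*}

\medskip\noindent
{\em Step 4: the second derivative of $F$.}
The function $V(x)=\int_Iw(x,s)\,ds$ is convex; let $\nu_0=V''$. The kernel in (\ref{kernel}) is bounded by $C/L$ when $|p-p_0|\leq2L$, and by $C/L^2$ when $p=0$. Since $\tau\leq L$, we have $|t''|\leq(C/L)\nu_0$. For $|p-p_0|\leq2L$ we may write
$$t(x)-\Delta(x,p)=w(x,p)+k_p(x),\qquad |k_p''|\leq(C/L)\,\nu_0.$$
Then $(w+k_p)_++(C/L)V$ is the maximum of two convex functions of $x$, so it is convex. On the open set where $w+k_p>0$, its second derivative is at least $w_{xx}$. Multiplying by $\phi(p)$ and integrating, we obtain
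$$F''\geq\nu_1-C_0\nu_0,\qquad\mbox{where}\quad \nu_1=\int_{|p-p_0|<2L}1_{\{\Delta(\cdot,p)<t\}}\,w_{xx}(\cdot,p)\,dp$$
and $C_0$ is absolute. Let $\chi(x)\geq0$ be continuous and supported in $X$, and regard it also as a function on $\R^2$. By (\ref{slicing}), (a) and (b),
\begin{equation} \label{second}
 \int\chi\,F''\;\geq\;\int_{\Sigma_1}\chi\,dm-C_0\int_{\Sigma_0}\chi\,dm .
\end{equation}

\medskip\noindent
{\em Step 5: the contradiction.}
The strip $\Sigma_1$ has half-width $\rho=|v_1|T/10\geq t_1/50$, and $\Sigma_0$ has half-width $10C_1\eta\rho$. Take
$$\chi(x)=\big(e^{-|x-x_1|/\rho}-\eps_1\big)_+,\qquad \eps_1=e^{-LR/(20\rho)}.$$
This function is supported in the middle half of $X$ and is convex on each side of $x_1$. So $\chi''$ is a positive measure minus a point mass at $x_1$ of the same total mass. Since $x_1$ maximizes $F+\tau^3x^2$ on $X$, we have $\int\chi\,(F+\tau^3x^2)''\leq0$. By (\ref{second}),
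\begin{equation} \label{maximum}
 \int_{\Sigma_1}\chi\,dm+2\tau^3\int\chi\,dx\;\leq\;C_0\int_{\Sigma_0}\chi\,dm .
\end{equation}

Let $\eps$ be given by (H2) for $\delta=1/(24AC_0)$, and fix $\eta\leq\eps/(10AC_1)$. Put $r=\rho/A$. Place points $\zeta_j$ at spacing $r$ along the line $y=y_*(x)$, and keep those whose abscissa is within $LR/20+\rho$ of $x_1$. Let $\sigma_j$ be the segment of this line with midpoint $\zeta_j$ and length $2r$. By Lemma \ref{l:cylinder}, $u$ is within $o(r)$ of an affine function on $\sigma_j$, so (H2) applies for small $\tau$.

The sets $\sigma_j^{\eps r}\subset B(\zeta_j,\rho)$ cover $\Sigma_0\cap\{\chi>0\}$. The disks $B(\zeta_j,\rho)$ lie in $\Sigma_1$ and overlap at most $3A$ times. On each of them, $\chi+\eps_1$ varies by a factor of at most $e^2<8$. Summing (H2) over $j$ gives
$$C_0\int_{\Sigma_0}\chi\,dm\leq\int_{\Sigma_1}(\chi+\eps_1)\,dm.$$
Now $m(\Sigma_1)\leq\pi$ and $\int\chi\,dx\geq\rho/2$, so (\ref{maximum}) yields $\tau^3\rho\leq\pi\eps_1$. The left side is at least $\eta\tau^5/300$. By (\ref{scales}), the right side is at most $\pi\exp(-c\tau^{-b/4})$ for some $c>0$. This is impossible for small $\tau$.
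\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{t:local}]
Fix $\tau_0\leq\tau_*$. Put $\tau_k=\eta^k\tau_0$ and $h_{k+1}=h_k-\tau_k$, and let
$$\lambda_k=\sup_{u(z)<h_k}|D(z,\tau_k(h_k-u(z)))|.$$
Apply Lemma \ref{l:key} with $2L=\max\{\lambda_k/(1+\eta),\,2\tau_k^\gamma\}$. It gives $\lambda_{k+1}\leq2L$. Hence $\lambda_k=O(\tau_k^\kappa)$ for some $\kappa\in(0,1)$ depending only on $\eta$ and $\gamma$. Since $\tau_0$ may be taken arbitrarily small, $|D(z,t)|=O(t^\kappa)$ as $t\to0$, uniformly on compact subsets of $\Omega$.

Let $t=u(x,y+r)+u(x,y-r)-2u(x,y)$. The two secant slopes of $u(x,\cdot)$ over $[y-r,y]$ and $[y,y+r]$ belong to $D(z,t)$ and differ by $t/r$. Thus $t/r=O(t^\kappa)$, and $t=O(r^{1+\alpha})$ with $1+\alpha=1/(1-\kappa)$. The same argument applies to horizontal second differences. By convexity, every $\xi\in\del u(z)$ then satisfies
$$0\leq u(z+z')-u(z)-\xi\cdot z'=O(|z'|^{1+\alpha}),$$
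locally uniformly in $\Omega$. So $u\in C^{1,\alpha}_{loc}(\Omega)$.
\end{proof}

\bigskip
\section{Convex shapes and the Gauss map}
\label{s:shapes}

In this section, we pass from convex functions to closed surfaces, and we prove Theorems \ref{t:diffuse}, \ref{t:main} and \ref{t:lamination}.

\subsection{The realization} \label{realization}
Let $\mu$ be a probability measure with support $J$ and continuous potential $U(z)=\int\log[z,w]\,d\mu(w)$, where $[z,w]$ is the chordal distance. We use the following classical results.
\begin{itemize}
\item The spherical metric multiplied by $e^{-2U}$ has nonnegative curvature in the sense of Alexandrov, with curvature measure $4\pi\mu$ \cite{Re}. Up to scale it is the only conformal metric with this curvature.
\item It is isometric to the surface $S$ of a convex body $\K$, possibly degenerate. If $\K$ has interior, the curvature of a Borel set is the area of its set of outer unit normals \cite{A2}.
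\item An isometry between closed convex surfaces extends to an isometry of $\R^3$ \cite{Po}.
\end{itemize}
Every neighborhood of an extreme point has positive curvature; see, e.g., \cite[\S3]{DP}. So the extreme points of $\K$ lie in $J$, and every face of $\K$ is the convex hull of its intersection with $J$.

\begin{lemma} \label{l:degenerate}
The shape $S$ is degenerate if and only if $J$ lies in a circle.
\end{lemma}

\begin{proof}
If $S$ is degenerate, exchanging its two sides is an orientation-reversing isometric involution that fixes $J$ pointwise. The conformal factor is continuous, so this map is $1$-quasiconformal, and hence is the reflection in a circle. Conversely, if $J$ lies in a circle, reflection in that circle is an isometry of $S$. If $\K$ had interior, this would extend to a nontrivial isometry of $\R^3$ fixing $J$ pointwise, and thus fixing its convex hull $\K$ pointwise. That is impossible.
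\end{proof}

\subsection{Charts} \label{charts}
Assume that $0$ is an interior point of $\K$, and let $\|\cdot\|$ be the gauge function of $\K$. In any orthonormal coordinates on $\R^3$, set
$$u(z)=\|(z,1)\|,\qquad \Pi(z)=(z,1)/u(z),\qquad z\in\R^2.$$
The function $u$ is convex and Lipschitz, and it tends to infinity. The map $\Pi$ parametrizes $S\cap\{x_3>0\}$. The Euclidean, intrinsic and spherical distances on $S$ are comparable, and $\Pi$ is bi-Lipschitz on bounded sets for each of them. Segments on which $u$ is affine correspond to straight segments in $S$.

\begin{lemma} \label{l:compare}
On bounded sets, the Monge--Amp\`ere measure $m$ of $u$ is comparable to $\Pi^*\mu$.
\end{lemma}

\begin{proof}
We have $\xi\in\del u(z)$ if and only if $\xi^*=(\xi,u(z)-\xi\cdot z)$ is a boundary point of the polar body of $\K$ with $\xi^*\cdot\Pi(z)=1$. So $m(E)$ and $4\pi\mu(\Pi(E))$ are the areas of the vertical and the radial projections of one subset $E^*$ of the polar surface. Both projections are injective on $E^*$. At almost every point of $E^*$, the normal to the polar surface is parallel to $(z,1)$ for some $z\in E$. Hence both Jacobians are bounded above and away from zero when $E$ lies in a bounded set.
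\end{proof}

\subsection{Smoothness}

\begin{proof}[Proof of Theorem \ref{t:diffuse}]
By \S\ref{first} and Lemma \ref{l:degenerate}, the shape exists and is nondegenerate. We check the hypotheses of Theorem \ref{t:local} in each chart, for each $h_0$. Condition (H1) follows from (\ref{frostman}) and Lemma \ref{l:compare}.

For (H2), let $\sigma$ be a segment of length $2r\leq2\eps$, with midpoint $z_1\in\Omega$, on which $|u-\ell|\leq\eps r$ for an affine function $\ell$. The points $(z,1)/(\ell(z)-\eps r)$, $z\in\sigma$, fill a straight segment disjoint from the interior of $\K$. Each is within $O(\eps r)$ of $\Pi(z)$. The nearest-point projection onto $\K$ is $1$-Lipschitz. It takes this segment to a path in $S$ that stays within $O(\eps r)$ of $\Pi(\sigma)$ in the Hausdorff distance, and whose length exceeds the intrinsic distance between its endpoints by at most $O(\eps r)$.

The conformal factor $e^{-2U}$ is uniformly continuous. So the spherical length of the path exceeds the spherical distance between its endpoints by $o(r)$, uniformly as $\eps\to0$. Therefore the path lies within $o(r)$ of a great circle $\Gamma$. For constants $M$ and $A$ that depend only on the chart and on $h_0$, we obtain
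$$\Pi(\sigma^{\eps r})\subset B(\Pi(z_1),Mr)\cap\Gamma^{o(r)},\qquad B(\Pi(z_1),2Mr)\subset\Pi(B(z_1,Ar)).$$
Now (H2) follows from (\ref{diffuse}) and Lemma \ref{l:compare}.

By Theorem \ref{t:local}, $u$ is $C^{1,\alpha}_{loc}$ in $\Omega$, and so $\Pi$ is a $C^{1,\alpha}_{loc}$ embedding there. Finitely many of the sets $\Pi(\Omega)$ cover $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Combine Lemma \ref{l:degenerate}, Proposition \ref{p:julia} and Theorem \ref{t:diffuse}.
\end{proof}

\subsection{The Gauss map} \label{gauss}

\begin{proof}[Proof of Theorem \ref{t:lamination}]
A connected polynomial Julia set that lies in a circle is a circle or a segment \cite[Theorem 2 and the remarks after it]{EvS}. So Theorem \ref{t:main} applies, and $N$ is single-valued and H\"older continuous. The measure $\mu=\mu_f$ is harmonic measure \cite{Br}. For a Borel set $E\subset S^2$, the set of normals of $N^{-1}(E)$ is $E$, so $4\pi\mu(N^{-1}(E))$ is the area of $E$. The compact set $N(J)$ has full area and thus equals $S^2$. This proves (2).

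The fiber $N^{-1}(n)$ is the face of $\K$ in the support plane with normal $n$. It is convex, and it is the convex hull of its intersection with $J$. Conversely, a segment in $S_f$ lies in the support plane at its midpoint, so $N$ is constant on it. This proves (3).

A leaf of positive mass would have more than one normal, so there are no atoms. If a leaf were isolated near one of its points, the surface would be planar on both sides of it. The two planes would agree by continuity of $N$, and the point would not be in $\Lambda$. So $\Lambda$ meets transversals in perfect sets, and every open set that meets $\Lambda$ meets uncountably many leaves.

It remains to find leaves of the cap near each $x\in J$. Suppose that $V$ is a disk about $x$ with $V\setminus P$ disjoint from $\Lambda$, and let $W$ be a component of $V\setminus P$. Then $N$ is constant on $\overline W$, so $\mu(\overline W)=0$ by (2). Let $G$ be the Green function of $P$, and let $G_W$ equal $G$ on $W$ and $0$ on $V\setminus W$. Both $G_W$ and $G-G_W$ are subharmonic in $V$. So the Laplacian of $G_W$ is at most $2\pi\mu$, and it is supported in $\overline W$. Thus $G_W$ is harmonic. But $G_W$ is nonnegative, vanishes at $x$, and is positive on $W$, which contradicts the minimum principle.
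\end{proof}

If $N$ is $\alpha$-H\"older, then (2) gives $\mu(B(x,r))=O(r^{2\alpha})$. By Makarov's theorem \cite{Ma}, harmonic measure is carried by a set of Hausdorff dimension one. So $\alpha\leq1/2$, as stated in the Introduction.

\bigskip
\section{Flat faces}
\label{s:faces}

In this section, we prove Theorem \ref{t:faces}. Where the curvature is not too thin, a family of leaves of positive area must end on a rectifiable set.

\subsection{Endpoints of leaves}

\begin{proposition} \label{p:faces}
Let $\mu$ have continuous potential, support $J$ and nondegenerate convex shape. Suppose that $\mu(B(x,r))\geq cr^s$ for all $x\in J$ and $r\leq1$, with $c>0$ and $s<2$. If $J$ meets every rectifiable curve in a set of length zero, then $\Lambda$ has zero area.
\end{proposition}

\begin{proof}
Here $c$ and $C$ denote positive constants that may change from line to line. Suppose that $\Lambda$ has positive area in every neighborhood of one of its points. Edges through nearby points extend a definite distance in both directions, so they accumulate only on the edge through that point. Choose a chart as in \S\ref{charts} containing this edge. In the chart, the nearby edges are segments with disjoint interiors on which $u$ is affine. Their endpoints lie in $J'=\Pi^{-1}(J)$, and $m(B(z,r))\geq cr^s$ for $z$ in a bounded part of $J'$.

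By Fubini's theorem, after a rotation and translation, there is a set $\mathcal T\subset\R$ of positive length such that each point $(0,t)$, $t\in\mathcal T$, lies on an edge
$$E_t=\{y=t+a(t)x,\ -l^-(t)\leq x\leq l^+(t)\},\qquad |a|\leq1,\quad c_1\leq l^\pm\leq1/c_1,$$
for some $c_1>0$. The slope $a$ is Lipschitz on $\mathcal T$ because the edges do not cross. Shrinking $\mathcal T$, and reflecting in the $y$-axis if necessary, we may assume that its difference quotients are at least $-c_1/2$. Then, over $0\leq x\leq1/c_1$, the vertical distance between the lines of $E_t$ and $E_{t'}$ is comparable to $|t-t'|$. In particular, the right endpoints $z_t$ satisfy
\begin{equation} \label{spread}
 |z_t-z_{t'}|\geq c|t-t'|.
\end{equation}

Let $\mathcal T'\subset\mathcal T$ be the set of density points at which $u(0,\cdot)$ has a second-order expansion. It has positive length. We will show that for each $t_0\in\mathcal T'$, the set $\mathcal Z=\{z_t\}$ misses an open cone with vertex $z_{t_0}$ in some neighborhood of $z_{t_0}$. The points $z_{t_0}$ can then be sorted into countably many sets, each contained in a Lipschitz graph. They lie in $J'$, so they form a set of length zero. By (\ref{spread}) the same holds for $\mathcal T'$, a contradiction.

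Fix $t_0\in\mathcal T'$, and subtract from $u$ a supporting affine function at $(0,t_0)$. Then $u\geq0$, and $u(0,t)\leq C(t-t_0)^2$. Since $u$ is affine and nonnegative on $E_t$, it is at most $C(t-t_0)^2$ on all of $E_t$. Shear and translate so that $z_{t_0}=0$ and $E_{t_0}$ lies on the negative $x$-axis. Relabel each edge by the height $h$ at which its line crosses the new $y$-axis. This change of labels is increasing and bi-Lipschitz, so for each small $h>0$ there is a label in $[h/3,h/2]$. The edge $E_h$ has slope $O(h)$. Let $x_h$ be the abscissa of its right endpoint, and let $H_h$ be the convex hull of $E_0\cup E_h$. On $H_h$ we have $0\leq u\leq Ch^2$.

Choose $\kappa\in(0,1)$ with $s(1+\kappa)<2-2\kappa$. For small $h>0$,
\begin{equation} \label{deep}
 \mbox{no disk of radius $h^{1+\kappa}$ centered on $J'$ lies in $H_h$.}
\end{equation}
Indeed, on the concentric disk of half the radius the subgradients would be $O(h^{1-\kappa})$. Its measure would then be both $O(h^{2-2\kappa})$ and at least $ch^{s(1+\kappa)}$.

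Suppose that $h>0$ is small and $x_h\geq\vartheta h$, with $1/2\leq\vartheta\leq1$. Let $h'\in[h/3,h/2]$ be a label. The set $H_h$ contains the quadrilateral bounded by the lines of $E_0$ and $E_h$, by the vertical line at distance $c_1$ to the left of the original transversal, and by the segment from $0$ to the point of $E_h$ with abscissa $\vartheta h$. The right endpoint of $E_{h'}$ lies on the inner side of the first three lines, at distance at least $ch$ from each. So (\ref{deep}) forces
$$x_{h'}\geq(\vartheta-Ch^\kappa)\,h'.$$

There are now two cases. If $x_h\geq h$ for arbitrarily small $h>0$, we start from one such label and iterate. This gives labels $h_k$ with $h_k/3\leq h_{k+1}\leq h_k/2$ and $x_{h_k}\geq h_k/2$. Every point with $|x|<y/4$ and $h_k/6\leq y\leq h_k/2$ is the center of a disk of radius $ch_k$ in $H_{h_k}$. By (\ref{deep}), the set $J'\supset\mathcal Z$ misses the cone $|x|<y/4$ near $0$. Otherwise $x_h<h$ for all small $h>0$. Then, by (\ref{spread}), $\mathcal Z$ misses the cone $0<2y<x$ near $0$.
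\end{proof}

\subsection{Expanding maps}

\begin{proof}[Proof of Theorem \ref{t:faces}]
The map $f$ is hyperbolic. By the Koebe distortion theorem, there is $r_0>0$ with the following property. For $x\in J$ and small $r$, some iterate $f^n$ is univalent on $B(x,2r)$, has derivative comparable to $1/r$ there, and maps $B(x,r)$ over $B(f^n(x),r_0)$. Hence
$$\mu_f(B(x,r))\geq c\,d^{-n}\geq c'r^s,\qquad s=\log d/\log\lambda<2.$$
In particular, $J$ has dimension at most $s$, and so has zero area.

Suppose that $J$ meets a rectifiable curve in positive length. Choose a density point $x$ of the intersection at which the curve has a tangent. As $r\to0$, a subsequence of the maps $f^n\circ\iota_{x,r}$ converges to a univalent map taking a diameter of $\D$ into $J$. So $J$ contains an analytic arc. Since $J$ is a Jordan curve, the interior of this arc is relatively open in $J$. By the theorem quoted in \S\ref{rescaling}, $J$ is a circle, contrary to assumption. Thus Proposition \ref{p:faces} applies, and $\Lambda$ has zero area. The complement of $\Lambda\cup J$ is the union of the interiors of the two-dimensional faces, of which there are countably many.
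\end{proof}

\end{document}
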